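\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\d{\,{\rm d}}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[Cylindrical Kelvin problem]{\bf The Kelvin problem for the cylindrical norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that regular hexagonal prisms solve the three-dimensional Kelvin
problem for the cylindrical norm, and we characterize all periodic minimizers.
The result extends to every dimension, for all norms whose Wulff shape is a
product of discs and segments.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

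The Kelvin problem asks for a partition of space into cells of equal volume
with the least interface per cell. In the plane, the answer is the regular
hexagonal honeycomb. This was shown for convex cells by {\sc Fejes T\'oth}
\cite{FejesToth} and in general by {\sc Hales} \cite{Hales}, see also
\cite{CarocciaMaggi} for a stability estimate. In three dimensions, the
candidate proposed by {\sc Kelvin} \cite{Kelvin} was beaten by {\sc Weaire \&
Phelan} \cite{WeairePhelan}, and the optimal partition is unknown. Existence is
discussed in \cite{Morgan}, and recent progress concerns tilings by translates
of one convex polyhedron \cite{CN-octahedron,HalesSong,NovagaSong}. The same
question arises for anisotropic surface energies, for which minimal clusters and
periodic partitions have been studied in
\cite{CN-periodic,CN-equal,MFG,NNP,Rosenmann}.

In this paper we solve the three-dimensional Kelvin problem for the
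{\it cylindrical norm}
\begin{equation}\label{eq:cyl}
\phi(\nu)=\sqrt{\nu_1^2+\nu_2^2}+|\nu_3|,
\end{equation}
whose Wulff shape is the circular cylinder
$W=\{x_1^2+x_2^2\le 1\}\times[-1,1]$. Given a norm $\phi$ on $\R^n$, a set $E$
of finite perimeter \cite{AFP,Maggi}, and an open set $U$, we write
$$P_\phi(E;U)=\int_{U\cap\partial^*E}\phi(\nu_E)\d\mathcal H^{n-1},
\qquad P_\phi(E)=P_\phi(E;\R^n),$$
where $\partial^*E$ is the reduced boundary and $\nu_E$ the outer normal. The
Euclidean perimeter is denoted by $P$ and the Lebesgue measure by $|\cdot|$.
Sets which differ by a null set are identified.

A {\it foam} is a partition $\mathcal E=(E_i)_{i\ge1}$ of $\R^n$ into sets of
finite perimeter and unit volume, called {\it cells}. Cells need not be convex,
connected, or bounded. The {\it Kelvin problem} for $\phi$ is to minimize the
mean surface energy per cell
\begin{equation}\label{eq:kelvin}
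\mathcal F(\mathcal E):=\liminf_{R\to\infty}\frac1{|B_R|}\sum_{i}P_\phi(E_i;B_R)
\end{equation}
among all foams, where $B_R$ is the ball of radius $R$ centered at the origin.
We call a foam {\it periodic} if it is invariant under a full-rank lattice of
translations and consists of the lattice translates of finitely many bounded
cells. We prove the following.

\begin{theorem}[Optimal foams for the cylindrical norm]\label{thm:main}
Let $\phi$ be given by \eqref{eq:cyl}. Let $K$ be a right prism of unit volume
over a horizontal regular hexagon, whose height is twice the inradius of the
hexagon. Then, every foam in $\R^3$ satisfies
$$\mathcal F(\mathcal E)\ge P_\phi(K)=3\cdot 48^{1/6}\sim 5.719 .$$
Equality holds if all cells are obtained from $K$ by translations and rotations
about the vertical axis. Among periodic foams, there are no other equality
cases.
\end{theorem}

The Wulff inequality, applied cell by cell, only gives the lower bound
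$3(2\pi)^{1/3}\sim5.536$. Minimizers are not unique, for one may shift the
columns of the standard tiling by prisms, or shift and rotate its layers. Some
assumption such as periodicity is needed to characterize equality, since
\eqref{eq:kelvin} does not see local modifications.

Theorem \ref{thm:main} is the case $k=l=1$ of a result in arbitrary dimension.
Let $n=2k+l\ge2$ and split $\R^n=\R^{n_1}\times\dots\times\R^{n_J}$ into
$J=k+l$ factors, of which $k$ are planes and $l$ are lines. For
$\nu=(\nu_1,\dots,\nu_J)$ with $\nu_j\in\R^{n_j}$ we let
\begin{equation}\label{eq:prod}
\phi(\nu)=|\nu_1|+\dots+|\nu_J|.
\end{equation}
A {\it standard prism} of inradius $r$ is a product $K_1\times\dots\times K_J$,
where $K_j\subset\R^{n_j}$ is a regular hexagon of inradius $r$ if $n_j=2$, and
a segment of length $2r$ if $n_j=1$.

\begin{theorem}[Products of discs and segments]\label{thm:general}
Let $\phi$ be given by \eqref{eq:prod}. Then, every foam in $\R^n$ satisfies
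$$\mathcal F(\mathcal E)\ge n\,\big(2^{\,l}\,12^{k/2}\big)^{1/n}.$$
Equality holds if all cells are standard prisms. Among periodic foams, there are
no other equality cases.
\end{theorem}

By comparison, Theorem \ref{thm:main} settles the Kelvin problem for further
norms. Suppose that the Wulff shape of a norm $\psi$ contains $W$ and is
contained in a standard prism circumscribed about $W$. Then $\psi\ge\phi$, with
equality at the facet normals of that prism, so that the tiling by translates of
the rescaled prism is optimal for $\psi$ as well. This covers, for instance,
prisms over regular $6m$-gons.

If the Wulff shape tiles space, the Kelvin problem is solved at once by the
Wulff inequality. We are not aware of any earlier solution in dimension $n\ge3$
for a norm whose Wulff shape does not tile. We stress that the Euclidean Kelvin
problem remains open: our proof uses that \eqref{eq:prod} splits into a sum.

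The argument proceeds by {\it slicing}. Bounding an anisotropic cluster energy
from below by the integral of sharp planar bounds is a technique used by {\sc
Friedrich, G\'orny, \& Stefanelli} \cite{FGS} for $\ell_1$ double bubbles. In a
foam, the slices of the cells may have arbitrary areas. The theorem of Hales
credits a cell of area $a$ with a multiple of $\min\{1,a\}$, and the corner of
this function at $a=1$ prevents a sharp conclusion. The main work is thus to
prove a stronger honeycomb inequality, in which $\min\{1,a\}$ is replaced by
$a(1-\frac12\log a)$, see Proposition \ref{prop:planar}. Its proof follows the
scheme of \cite{Hales}, from which we take the truncated signed areas of the
arcs, the use of Euler's formula, the reflection of concave arcs, and the
removal of small faces. The logarithmic form allows us to combine the slices by
the entropy inequality of {\sc Han} \cite{Han}, as in the entropic approach to
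the Loomis--Whitney inequality, see \cite{EFKY}.

Section \ref{sec:main} derives Theorem \ref{thm:general}, and with it Theorem
\ref{thm:main}, from three lemmas. Their proofs are the content of Section
\ref{sec:aux}.

\section{Proof of the main result}\label{sec:main}

The planar inequality is stated in Subsection \ref{sec:planar} and its
counterpart in $\R^n$ in Subsection \ref{sec:notation}. The lemmas are listed in
Subsection \ref{sec:statements}, and the proofs follow in Subsection
\ref{sec:proof}.

By a {\it cluster} we mean a finite family $(E_1,\dots,E_M)$ of disjoint bounded
sets of finite perimeter. The complement of their union is denoted by $E_0$. We
use the convention $0\log0=0$.

\subsection{The planar case}\label{sec:planar}

Let $\kappa:=12^{1/4}\sim1.86121$. A regular hexagon of unit area has perimeter
$2\kappa$ and inradius $1/\kappa$. We define
$$g(a):=\begin{cases}\kappa a(2-\log a)&\text{if }0\le a\le e,\\
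\kappa e&\text{if }a\ge e.\end{cases}$$
The function $g$ is concave, nondecreasing, and subadditive, and
\begin{equation}\label{eq:gbounds}
\kappa a(2-\log a)\le g(a)\le 2\kappa\sqrt a\qquad\text{for all }a\ge0.
\end{equation}
For a measurable set $F\subset\R^2$ of finite area we set
$$\alpha(F):=\inf\big\{|F\triangle H|\colon H\text{ is empty or a regular
hexagon of unit area}\big\}.$$
Note that $\alpha$ is $1$-Lipschitz with respect to the $L^1$-distance, that
$\alpha(F)\le|F|$, and that $\alpha(F)=0$ only if $F$ is null or a regular
hexagon of unit area.

\begin{proposition}[Logarithmic honeycomb inequality]\label{prop:planar}
There is a nondecreasing function $\vartheta\colon[0,\infty)\to[0,1]$, vanishing
exactly at $0$, such that every planar cluster satisfies
\begin{equation}\label{eq:planar}
\sum_{i=0}^M P(E_i)\ge\sum_{i=1}^M\Big(g(|E_i|)+\vartheta(\alpha(E_i))\Big).
\end{equation}
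\end{proposition}

\subsection{Notation and optimal lower bound}\label{sec:notation}

From now on $\phi$ is the norm \eqref{eq:prod}. It is convenient to work with
standard prisms of inradius $1/\kappa$. Their factors have measure $v_j=1$ if
$n_j=2$ and $v_j=2/\kappa$ if $n_j=1$. Hence, they have volume and energy
\begin{equation}\label{eq:Vstar}
V_*:=v_1\cdots v_J=(2/\kappa)^l\qquad\text{and}\qquad \kappa nV_*,
\end{equation}
respectively.

Given $E\subset\R^n$ and $y\in\R^{n-n_j}$, we denote by
$E^{j,y}\subset\R^{n_j}$ the slice of $E$ obtained by fixing the variables other
than $x_j$ to be $y$. For $x\in\R^n$, we let $a_j(x)$ be the measure of the
slice of $E$ of this kind which passes through $x$. In particular, $a_j$ does
not depend on $x_j$.

\begin{proposition}[Optimal lower bound]\label{prop:lower}
There is a translation-invariant functional $D\ge0$ on bounded sets of finite
perimeter such that every cluster in $\R^n$ satisfies
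\begin{equation}\label{eq:lower}
\sum_{i=0}^M P_\phi(E_i)\ge\kappa\sum_{i=1}^M|E_i|\Big(n-\log\frac{|E_i|}{V_*}\Big)
+\sum_{i=1}^M D(E_i).
\end{equation}
Moreover, if $|E|>0$ and $D(E)=0$, then $E$ is a standard prism of inradius
$1/\kappa$.
\end{proposition}

\subsection{Statements of auxiliary results}\label{sec:statements}

The first two lemmas are standard. They serve to pass from the factors to
$\R^n$.

\begin{lemma}[Slicing]\label{lem:slicing}
If $E\subset\R^n$ has finite perimeter and either $E$ or its complement is
bounded, then
$$P_\phi(E)\ge\sum_{j=1}^J\int_{\R^{n-n_j}}P(E^{j,y})\d y.$$
\end{lemma}

\begin{lemma}[Entropy of the slices]\label{lem:han}
If $E\subset\R^n$ is bounded and measurable with $|E|>0$, then
$$\sum_{j=1}^J\int_E\log a_j(x)\d x\le|E|\log|E|.$$
Equality implies $E=K_1\times\dots\times K_J$ for some sets
$K_j\subset\R^{n_j}$.
\end{lemma}

The third lemma is the core of the planar inequality. The {\it signed area} of a
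closed planar curve is $\frac12\oint(X\d Y-Y\d X)$. For an oriented polygonal
arc $\gamma$, we let $x(\gamma)$ be the signed area of the closed curve obtained
by returning from the end of $\gamma$ to its start along a segment. This
quantity changes sign with the orientation of $\gamma$. We set
$$\tau(x):=\max\{-1/4,\min\{x,1/4\}\}\qquad\text{and}\qquad\beta:=0.059.$$

\begin{lemma}[Hexagonal inequality]\label{lem:hex}
Every polygonal arc $\gamma$ satisfies
\begin{equation}\label{eq:dido}
{\rm length}(\gamma)\ge\sqrt{8\pi}\,|\tau(x(\gamma))|.
\end{equation}
Let a positively oriented polygonal Jordan curve of length $L$ be divided into
$N\ge2$ consecutive arcs $\gamma_1,\dots,\gamma_N$, and let
$T:=\sum_m\tau(x(\gamma_m))$. Let $F$ be a measurable subset of the enclosed
region and $a:=\min\{|F|,e\}$. If $N\ge6$ or $N\sqrt a\ge0.6$, then
\begin{equation}\label{eq:hex}
\Delta:=L+\kappa T+\beta(N-6)-g(a)\ge0.
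\end{equation}
Moreover, for each $\eps>0$ there is $\eta>0$, depending only on $\eps$, such
that $\Delta\ge\eta$ whenever in addition $\alpha(F)>\eps$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:proof}

We establish the two propositions first.

\begin{proof}[Proof of Proposition \ref{prop:planar}]
It suffices to find, for each $\eps\in(0,1)$, a number $\eta(\eps)\in(0,1]$ such
that every planar cluster satisfies
\begin{equation}\label{eq:planareps}
\sum_{i=0}^M P(E_i)\ge\sum_{i=1}^M g(|E_i|)+\eta(\eps)\,\#\{i\ge1\colon\alpha(E_i)>\eps\}.
\end{equation}
Indeed, averaging these inequalities gives \eqref{eq:planar} with
$\vartheta=\sum_{m\ge1}2^{-m}\eta(2^{-m})\chi_{(2^{-m},\infty)}$.

\step{1} We start with a statement on graphs. Take $\eta$ from Lemma
\ref{lem:hex} and decrease it so that $\eta\le0.02\sqrt\eps$. Set
$w(F):=g(|F|)+\eta$ if $\alpha(F)>\eps$, and $w(F):=g(|F|)$ otherwise. With
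$a=\min\{|F|,e\}$, we then have
\begin{equation}\label{eq:w}
w(F)\le g(a)+0.02\sqrt a.
\end{equation}
Let $G$ be a finite plane graph with straight edges, and choose a measurable set
$F_f\subset f$ in each bounded face $f$. We claim that
\begin{equation}\label{eq:graph}
2\mathcal H^1(G)\ge\sum_{f\text{ bounded}}w(F_f),
\end{equation}
and argue by induction on the number of edges. Isolated vertices are ignored,
and there is nothing to prove if $G$ has no bounded face.

Suppose that $G$ is not $2$-connected. The outer boundary of a bounded face $f$
is a cycle. This cycle bounds a face, containing $f$, of the block of $G$ in
which it lies, and distinct faces have distinct outer boundaries. Hence,
\eqref{eq:graph} follows by applying the inductive hypothesis to each block.
Next, if $G$ is a single cycle, the isoperimetric inequality gives
$2\mathcal H^1(G)\ge4\sqrt{\pi a}$, and \eqref{eq:graph} follows from
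\eqref{eq:gbounds} and \eqref{eq:w}.

We may thus assume that $G$ is $2$-connected and not a cycle. The vertices of
degree at least three divide $G$ into arcs. Each arc separates two distinct
faces, and each face $f$ is bounded by a Jordan curve of length $L_f$ made of
$N_f\ge2$ arcs. Write $a_f=\min\{|F_f|,e\}$.

Assume that some bounded face $f$ has $N_f\le5$ and $N_f\sqrt{a_f}<0.6$. As
$s\mapsto s(1-\log s)$ increases on $(0,1)$, we get
$$g(a_f)\le2\kappa\sqrt{a_f}\,\frac{0.6}{N_f}\Big(1+\log\frac5{0.6}\Big)
\le\frac{6.97}{N_f}\sqrt{a_f}.$$
Deleting the longest arc of $f$ decreases $2\mathcal H^1(G)$ by at least
$2L_f/N_f\ge4\sqrt{\pi a_f}/N_f\ge7.08\sqrt{a_f}/N_f$. By \eqref{eq:w}, this is
at least $w(F_f)$. The deletion merges $f$ with one other face. We discard $F_f$,
keep all other sets, and conclude by induction.

In the remaining case, Lemma \ref{lem:hex} applies to every bounded face and
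yields
\begin{equation}\label{eq:faces}
L_f+\kappa T_f+\beta(N_f-6)\ge w(F_f).
\end{equation}
By Euler's formula, the sum of $N_f-6$ over all faces is at most $-12$, so that
the sum over the bounded faces is negative. In $\sum_fT_f$ the interior arcs
cancel, for each of them is traversed once in each direction and $\tau$ is odd.
By \eqref{eq:dido} and $\kappa<\sqrt{8\pi}$, the outer arcs give
$\kappa\sum_fT_f\le L_{\rm out}$, where $L_{\rm out}$ is the length of the outer
boundary. Since $2\mathcal H^1(G)=\sum_fL_f+L_{\rm out}$, summing
\eqref{eq:faces} proves \eqref{eq:graph}.

\step{2} We prove \eqref{eq:planareps} for polygonal clusters. Let $G$ be the
graph formed by the interfaces, so that $\sum_{i=0}^MP(E_i)=2\mathcal H^1(G)$
and each $E_i$ with $i\ge1$ is a union of bounded faces. We apply Step 1 with
$\eps/2$ in place of $\eps$ and with $F_f=f$. By subadditivity of $g$, the faces
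in $E_i$ contribute at least $g(|E_i|)$.

Suppose that $\alpha(E_i)>\eps$ and let $f$ be a largest face in $E_i$. If
$|E_i\setminus f|\le\eps/2$, then $\alpha(f)>\eps/2$ and we gain the additional
amount $\eta$. Otherwise, the faces in $E_i$ can be split into two groups, with
total areas $a',a''\ge\eps/6$. By concavity, we then gain
$$g(a')+g(a'')-g(a'+a'')\ge2g(\eps/6)-g(\eps/3)>0.$$
This proves \eqref{eq:planareps}, with $\eta(\eps)$ the smaller of the two gains.

\step{3} For a general cluster we use the following theorem of \cite{BCG}. If
$\Omega$ is a bounded Lipschitz domain, $Z$ is a finite subset of a Euclidean
space, and $u\in BV(\Omega;Z)$, there are $u_h\in BV(\Omega;Z)$ with polyhedral
jump sets such that $u_h\to u$ in $L^1$ and $|Du_h|(\Omega)\to|Du|(\Omega)$.

Let $\Omega$ be an open square compactly containing $E_1,\dots,E_M$. Let
$Z=\{z_0,\dots,z_M\}$ be the vertex set of a regular simplex with unit edges,
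and $u=z_i$ on $E_i$. Then $2|Du|(\Omega)=\sum_{i=0}^MP(E_i)$. The traces of
$u_h$ converge to $z_0$ in $L^1(\partial\Omega)$ by \cite[Theorem 3.88]{AFP}.
Extending $u_h$ by $z_0$, we hence obtain polygonal clusters which converge to
the given one in $L^1$, with convergence of the total perimeter. The right-hand
side of \eqref{eq:planareps} is lower semicontinuous in $L^1$, so the inequality
passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
For a bounded set $F\subset\R^{n_j}$ of finite perimeter, we define
$$\delta_j(F):=\begin{cases}\vartheta(\alpha(F))&\text{if }n_j=2,\\[1mm]
P(F)-\kappa|F|\big(1-\log(|F|/v_j)\big)&\text{if }n_j=1.\end{cases}$$
If $n_j=1$ and $|F|>0$, we have $P(F)\ge2$, with equality only for a segment,
and $\kappa|F|(1-\log(|F|/v_j))\le2$, with equality only for $|F|=v_j$. In both
cases, therefore, $\delta_j\ge0$. Moreover, $\delta_j(F)=0$ only if $F$ is null,
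a regular hexagon of unit area, or a segment of length $2/\kappa$.

Every cluster $(F_1,\dots,F_M)$ in $\R^{n_j}$ satisfies
$$\sum_{i=0}^MP(F_i)\ge\sum_{i=1}^M
\Big(\kappa|F_i|\Big(n_j-\log\frac{|F_i|}{v_j}\Big)+\delta_j(F_i)\Big).$$
For $n_j=1$ this is immediate, and for $n_j=2$ it follows from Proposition
\ref{prop:planar} and \eqref{eq:gbounds}. We apply it to the slices
$F_i=E_i^{j,y}$, which form a cluster for almost every $y$ by Lemma
\ref{lem:slicing}. Then, we integrate in $y$ and sum over $j$. Since
$$\int|E^{j,y}|\log|E^{j,y}|\d y=\int_E\log a_j\d x,$$
Lemma \ref{lem:slicing} gives \eqref{eq:lower} with
$$D(E):=\sum_{j=1}^J\int\delta_j(E^{j,y})\d y
+\kappa\Big(|E|\log|E|-\sum_{j=1}^J\int_E\log a_j\d x\Big).$$
This functional is translation invariant, and it is nonnegative by Lemma
\ref{lem:han}. If $|E|>0$ and $D(E)=0$, the same lemma shows
$E=K_1\times\dots\times K_J$. As $E^{j,y}=K_j$ for a set of $y$ of positive
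measure, we get $\delta_j(K_j)=0$ for all $j$. Thus, $E$ is a standard prism of
inradius $1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We dilate the foam so that its cells have volume $V_*$, which divides
$\mathcal F$ by $V_*^{1/n}$. As $\kappa nV_*^{1/n}=n(2^l12^{k/2})^{1/n}$, the
inequality to be shown becomes $\mathcal F(\mathcal E)\ge\kappa n$.

Fix $R>0$. For almost every $\rho\in(0,R)$ we have
$$\sum_iP_\phi(E_i\cap B_\rho)\le\sum_iP_\phi(E_i;B_R)+P_\phi(B_\rho).$$
Consider the cluster $(E_i\cap B_\rho)_{i=1}^M$. Its exterior is the union of
$\R^n\setminus B_\rho$ and the sets $E_i\cap B_\rho$ with $i>M$. Hence, it has
energy at most $P_\phi(B_\rho)+\sum_{i>M}P_\phi(E_i\cap B_\rho)$. Since
$|E_i\cap B_\rho|\le V_*$, Proposition \ref{prop:lower} implies
$$\kappa n\sum_{i=1}^M|E_i\cap B_\rho|\le\sum_iP_\phi(E_i;B_R)+2P_\phi(B_\rho).$$
Letting $M\to\infty$ and $\rho\to R$ we find
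$$\sum_iP_\phi(E_i;B_R)\ge\kappa n|B_R|-2P_\phi(B_R),$$
whence $\mathcal F(\mathcal E)\ge\kappa n$. If all cells are standard prisms,
they have uniformly bounded diameter, and \eqref{eq:Vstar} gives
$\mathcal F(\mathcal E)=\kappa n$. Such foams exist: take the product of $k$
honeycombs and $l$ tilings of the line.

Finally, let $\mathcal E$ be periodic and let $E_1,\dots,E_p$ represent the
orbits of the cells under the lattice. Then
$$\mathcal F(\mathcal E)=\frac1{pV_*}\sum_{i=1}^pP_\phi(E_i).$$
The cluster of all cells contained in $B_R$ comprises
$|B_R|/(pV_*)+O(R^{n-1})$ translates of each $E_i$, and its exterior has energy
$O(R^{n-1})$. We apply \eqref{eq:lower} to this cluster, divide by $|B_R|$, and
let $R\to\infty$ to get
$$\mathcal F(\mathcal E)\ge\kappa n+\frac1{pV_*}\sum_{i=1}^pD(E_i).$$
If $\mathcal F(\mathcal E)=\kappa n$, then $D(E_i)=0$ for all $i$, and all cells
are standard prisms by Proposition \ref{prop:lower}.
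\end{proof}

\section{Proofs of the auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:slicing}}
Passing to the complement if necessary, we may assume that $E$ is bounded. Let
$D_j$ be the distributional gradient with respect to $x_j$. By \eqref{eq:prod}
we have $P_\phi(E)=\sum_j|D_j\chi_E|(\R^n)$. The mollifications $u_h$ of
$\chi_E$ satisfy $\int|\nabla_{x_j}u_h|\d x\le|D_j\chi_E|(\R^n)$. Along a
subsequence, $u_h(\cdot,y)\to\chi_{E^{j,y}}$ in $L^1(\R^{n_j})$ for almost every
$y$. The lower semicontinuity of the total variation and Fatou's lemma give
$\int P(E^{j,y})\d y\le|D_j\chi_E|(\R^n)$. It remains to sum over $j$.\qed

\subsection{Proof of Lemma \ref{lem:han}}
The functions $\log a_j$ are integrable on $E$, since $E$ is bounded. Let
$$m_j(x_1,\dots,x_j):=\int\chi_E\d x_{j+1}\cdots{\rm d}x_J,$$
so that $m_0=|E|$, $m_J=\chi_E$, and $\int m_j\d x_j=m_{j-1}$. All $m_j$ and
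$a_j$ are positive almost everywhere on $E$. As $a_j$ and $m_{j-1}$ do not depend
on $x_j$, integrating in $x_j$ first yields
\begin{equation}\label{eq:han}
\int_E\frac{a_jm_j}{m_{j-1}}\d x\le\int_{\R^{n-n_j}}|E^{j,y}|\d y=|E|.
\end{equation}
Almost everywhere on $E$ we have
$$\sum_{j=1}^J\log a_j-\log|E|=\sum_{j=1}^J\log\frac{a_jm_j}{m_{j-1}}
\le\sum_{j=1}^J\Big(\frac{a_jm_j}{m_{j-1}}-1\Big),$$
and the inequality follows by integration.

In case of equality, \eqref{eq:han} is an equality for $j=1$. This means that
$\int_{E^{1,y}}m_1\d x_1=\int m_1\d x_1$ for almost every $y$ with
$|E^{1,y}|>0$. Hence, these slices coincide with $K_1:=\{m_1>0\}$, that is,
$E=K_1\times E'$. The set $E'$ attains equality for the remaining $J-1$ factors,
and we conclude by induction on $J$.\qed

\subsection{Proof of Lemma \ref{lem:hex}}
Let $\ell_m$ be the length of $\gamma_m$, let $q_m$ be the length of its chord,
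and set $x_m:=x(\gamma_m)$. The chords form a closed polygon $\Pi$, possibly
self-intersecting, with perimeter $Q:=\sum_mq_m$ and signed area $b$. The
enclosed region has area $b+\sum_mx_m\ge a$. We write $T=T^+-T^-$, where $T^\pm$
are the sums of the positive and negative parts of the numbers $\tau(x_m)$, and
$$s:=\sqrt a,\qquad\Delta_0:=L+\kappa T-g(a),\qquad c_N:=2\sqrt{N\tan(\pi/N)}.$$
The sequence $c_N$ decreases to $2\sqrt\pi\sim3.54491$, and
$$c_4=4,\quad c_5\sim3.81194,\quad c_6=2\kappa\sim3.72242,\quad
c_7\sim3.67207,\quad c_8\sim3.64072,\quad c_9\sim3.61980.$$
All numerical bounds below are evaluations of elementary functions at explicit
points.

Steps 1--3 collect the estimates which we need. In Step 4 we dispose of arcs
with $x_m>1/4$. The cases $N\le5$ and $N\ge6$ are treated in Step 5 and Steps
6--7, respectively, and the last assertion of the lemma is proved in Step 8.

\step{1} The signed area of a closed curve of length $\Lambda$ is at most
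$\Lambda^2/(4\pi)$ in absolute value. For $\Lambda>0$, equality holds only for a
circle traversed once, see \cite{Osserman}. We use this in four ways.

First, an arc $\gamma$ and its mirror image across its chord form a closed curve
with signed area $2x(\gamma)$. Hence,
${\rm length}(\gamma)^2\ge2\pi|x(\gamma)|\ge8\pi\tau(x(\gamma))^2$, which is
\eqref{eq:dido}. This implies \eqref{eq:hex} if $a=0$, for then $N\ge6$. From now
on, $a>0$.

Secondly, reflecting all arcs with $x_m<0$ across their chords gives
\begin{equation}\label{eq:reflect}
L\ge2\sqrt{\pi(a+2T^-)}.
\end{equation}

Thirdly, we have $b=0$ if $N=2$, and
\begin{equation}\label{eq:polygon}
Q\ge c_N\sqrt b\qquad\text{if $N\ge3$ and $b>0$},
\end{equation}
with equality only for a regular $N$-gon. Indeed, consider the convex polygon
which is inscribed in a circle and has the same side lengths as $\Pi$, and attach
its circular segments to the sides of $\Pi$. This shows that $b$ is at most the
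area of the inscribed polygon, with equality only if the two polygons are
congruent. For convex polygons, \eqref{eq:polygon} is classical.

Fourthly, we replace each side of $\Pi$ by the circular arc with central angle
$\pi/3$ which increases the signed area. The new curve has length $\pi Q/3$, so
that
\begin{equation}\label{eq:squares}
b+\omega\sum_mq_m^2\le\frac\pi{36}Q^2,\qquad\text{where }
\omega:=\frac\pi6-\frac{\sqrt3}4\sim0.090586.
\end{equation}

We also need an estimate for a single arc. Parametrize $\gamma_m$ by arc length
as $(X(u),Y(u))$, with both endpoints on the axis $Y=0$. Then
$$|x_m|\le\int_0^{\ell_m}|Y|\d u\le\int_0^{\ell_m}\Big|u-\frac{\ell_m}2\Big|\,|Y'|\d u,
\qquad\int_0^{\ell_m}|Y'|^2\d u\le\ell_m-\frac{q_m^2}{\ell_m}\le2(\ell_m-q_m).$$
The Cauchy--Schwarz inequality gives $x_m^2\le\ell_m^3(\ell_m-q_m)/6$, and a
second application yields
\begin{equation}\label{eq:stiff}
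T^2\le\Big(\sum_m|x_m|\Big)^2\le\frac16\,(L-Q)\sum_m\ell_m^3.
\end{equation}

\step{2} For $\lambda>0$ and $t\in\R$ we define
$\Psi(\lambda,t):=\lambda s+\kappa ta-g(a)$. As $g(a)=2\kappa s^2(1-\log s)$, we
can write
\begin{equation}\label{eq:Psi}
\Psi(\lambda,t)=2\kappa e^{-t}\big(\zeta(\sigma)+\theta\sigma\big),\qquad
\sigma:=se^{t/2},\quad\theta:=\frac{\lambda e^{t/2}}{2\kappa}-1,
\end{equation}
where $\zeta(\sigma):=\sigma(1-\sigma+\sigma\log\sigma)$. By Taylor's formula,
\begin{equation}\label{eq:zeta}
\zeta(\sigma)\ge\tfrac12\min\{1,\sigma\}\,(\sigma-1)^2.
\end{equation}
We claim that
\begin{align}
\zeta(\sigma)+\theta\sigma&\ge-|\theta|-\theta^2/2&&\text{if }\theta\le0,
\label{eq:neg}\\
\zeta(\sigma)+\theta\sigma&\ge\min\{\theta-\theta^2,\ 0.066\}
&&\text{if }\theta\ge0\text{ and }\sigma\ge0.1.\label{eq:pos}
\end{align}
Inequality \eqref{eq:neg} is clear for $\sigma\le1$, and for $\sigma\ge1$ it
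follows from \eqref{eq:zeta} by completing the square. Inequality \eqref{eq:pos}
is clear for $\sigma\ge1$. For $\sigma\in[1/2,1]$ its left-hand side is at least
$(1-\sigma)^2/4-\theta(1-\sigma)+\theta\ge\theta-\theta^2$. On $[0.1,0.5]$ the
function $\zeta$ is concave, since $\zeta''=1+2\log\sigma$, and it exceeds
$0.066$ at both endpoints.

\step{3} Next, we control the negative part of $T$. Let
$$h(u):=2\sqrt{\pi(a+2u)}-\kappa u-g(a),$$
which is concave in $u\ge0$. We claim that
\begin{equation}\label{eq:negative}
\Delta_0\ge\kappa T^++\min\{h(u),\ 0.19\}\qquad\text{for all }u\in[0,T^-].
\end{equation}
If $T^-\ge5/3$, inequality \eqref{eq:dido} gives
$\Delta_0-\kappa T^+\ge\frac53(\sqrt{8\pi}-\kappa)-\kappa e>0.19$. If
$T^-\le5/3$, then \eqref{eq:reflect} and concavity give
$\Delta_0-\kappa T^+\ge h(T^-)\ge\min\{h(u),h(5/3)\}$. It remains to check that
$h(5/3)\ge0.19$.

The function $s\mapsto2\kappa s^2(1-\log s)$ vanishes at $0$, is convex on
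$[0,e^{-1/2}]$, and is concave on $[e^{-1/2},\infty)$. Its tangent at
$s=e^{2/7}$ is positive at $0$ and thus lies above the whole graph. This gives
$g(a)\le2.123\,s+1.884$. On the other hand,
$$2\sqrt{\pi(a+10/3)}\ge2\sqrt\pi\big(0.6\,s+0.8\sqrt{10/3}\big)\ge2.126\,s+5.177.$$
As $5\kappa/3\le3.103$, we obtain $h(5/3)\ge0.19$, and \eqref{eq:negative} is
proved.

\step{4} By \eqref{eq:Psi} and \eqref{eq:neg} we have
$h(0)=\Psi(2\sqrt\pi,0)\ge-0.182$. If $x_m>1/4$ for some $m$, then
$T^+\ge1/4$, and \eqref{eq:negative} with $u=0$ implies
$$\Delta\ge\kappa/4-0.182-4\beta>0.04.$$
We may hence assume that $x_m\le1/4$, and thus $x_m\le\tau(x_m)$, for all $m$.
Setting $t:=T/a$, we get
\begin{equation}\label{eq:b}
b\ge a-T=a(1-t).
\end{equation}
Given $t_-<0<t_+\le1$, we record three bounds:
\begin{align}
\Delta_0&\ge\Psi(2\sqrt\pi,t_+)&&\text{if }t\ge t_+,\label{eq:A}\\
\Delta_0&\ge\min\big\{\Psi\big(2\sqrt{\pi(1-2t_-)},t_-\big),\ 0.19\big\}
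&&\text{if }t\le t_-,\label{eq:B}\\
\Delta_0&\ge\min\big\{\Psi\big(c_N\sqrt{1-t_-},t_-\big),\
\Psi\big(c_N\sqrt{1-t_+},t_+\big)\big\}&&\text{if }t_-\le t\le t_+,\ N\ge3.
\label{eq:C}
\end{align}
The first one follows from \eqref{eq:reflect}, and the second one is
\eqref{eq:negative} with $u=-t_-a$. For the third one, \eqref{eq:polygon} and
\eqref{eq:b} give $\Delta_0\ge\Psi(c_N\sqrt{1-t},t)$, and the right-hand side is
concave in $t$.

\step{5} Let $N\le5$, so that $s\ge0.6/N$. If $N=2$, then $b=0$, and
\eqref{eq:b} gives $t\ge1$. By \eqref{eq:A},
$$\Delta_0\ge s\Big(2\sqrt\pi-2\kappa s\big(\tfrac12-\log s\big)\Big)
\ge s\big(2\sqrt\pi-2\kappa e^{-1/2}\big)>0.38>4\beta.$$

For $N=3,4,5$ we use \eqref{eq:A}--\eqref{eq:C} with the values $t_\pm$ from the
following table. In each row, $\lambda$ is a lower bound for both first arguments
of $\Psi$ which occur with that value $t_\pm$. Since $se^{t_\pm/2}\ge0.1$ in all
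rows, the bound on $\Psi$ follows from \eqref{eq:Psi} and \eqref{eq:pos}.
$$\begin{array}{c|c|c|c|c|c}
N&t_\pm&\lambda&\theta\ge&\Psi(\lambda,t_\pm)\ge&\beta(6-N)\\\hline
5&0.135&3.5449&0.0188&0.0599&0.059\\
5&-0.185&4.149&0.016&0.070&0.059\\
4&0.2&3.5449&0.052&0.150&0.118\\
4&-0.4&4.732&0.040&0.213&0.118\\
3&0.3&3.5449&0.106&0.181&0.177\\
3&-0.4&4.732&0.040&0.213&0.177
\end{array}$$
As $0.19$ exceeds all entries of the last column as well, we conclude that
$\Delta\ge0.0009$ whenever $N\le5$.

\step{6} Let $N\ge6$ and choose $t_-=-0.13$ and $t_+=0.1$. For the values of
$\Psi$ in \eqref{eq:A} and \eqref{eq:B} one finds $\theta>0.001$. By
\eqref{eq:Psi} and $\zeta\ge0$, this gives $\Delta\ge0.003\,s$ if
$t\notin[-0.13,0.1]$.

For $t\in[-0.13,0.1]$ we set $\xi:=L/s-c_Ne^{-t/2}$ and claim that
\begin{equation}\label{eq:xi}
\xi\le0.001\qquad\Longrightarrow\qquad 0.2\,t^2\le\xi\quad\text{and}\quad
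L-Q\le7\xi s.
\end{equation}
In particular, this shows that $\xi\ge0$ in any case. We only use
\eqref{eq:polygon}--\eqref{eq:stiff} and \eqref{eq:b}, which are homogeneous, so
we may divide lengths by $s$ and areas by $a$. In these units, let
$\delta:=L-Q$. In the given range of $t$ we have
$$e^{-t/2}-\sqrt{1-t}=\frac{e^{-t}-1+t}{e^{-t/2}+\sqrt{1-t}}\le0.285\,t^2.$$
From $Q\ge c_N\sqrt{1-t}$ and $c_N\le2\kappa$ we thus get
\begin{equation}\label{eq:deltaup}
\delta\le\xi+1.07\,t^2\le0.02.
\end{equation}
Moreover, \eqref{eq:squares}, \eqref{eq:b}, and $Q\le L$ imply
$$\omega\sum_mq_m^2\le\frac\pi{36}\big(2\kappa e^{-t/2}+0.001\big)^2-1+t\le0.248.$$
The last inequality needs only be checked at $t=-0.13$ and $t=0.1$, by
convexity. It follows that $(\sum_mq_m^2)^{1/2}\le1.655$, whence
$$\sum_m\ell_m^3\le\Big(\sum_m\ell_m^2\Big)^{3/2}\le(1.655+\delta)^3\le4.7.$$
Now \eqref{eq:stiff} gives $\delta\ge1.27\,t^2$. Together with
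\eqref{eq:deltaup}, this yields $0.2\,t^2\le\xi$ and then $\delta\le7\xi$, which
proves \eqref{eq:xi}.

\step{7} Let still $N\ge6$ and $t\in[-0.13,0.1]$. By the definition of $\xi$ and
\eqref{eq:Psi},
\begin{equation}\label{eq:final}
\Delta_0=\xi s+2\kappa e^{-t}\big(\zeta(\sigma)-\theta_N\sigma\big),\qquad
\theta_N:=1-\frac{c_N}{2\kappa}\ge0,
\end{equation}
where $\sigma=se^{t/2}$. For $N=6$ we have $\theta_N=0$, so that
$\Delta=\Delta_0\ge0$. For $N\ge7$, inequality \eqref{eq:neg} shows that
$$-\Delta_0\le e^{0.13}(2\kappa-c_N)(1+\theta_N/2).$$
The right-hand side is at most $0.058$, $0.095$, and $0.119$ for $N=7$, $8$, and
$9$, respectively. It is at most $0.208$ for all $N$, since $c_N\ge2\sqrt\pi$.
Comparing with $\beta(N-6)=0.059\,(N-6)$, we find $\Delta\ge0.001$ for all
$N\ge7$. This completes the proof of \eqref{eq:hex}.

\step{8} Suppose that the last assertion of the lemma fails for some
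$\eps\in(0,1)$. Then, there is a sequence of configurations with
$\alpha(F)>\eps$, hence $a>\eps$, and $\Delta\to0$. By the lower bounds on
$\Delta$ found in Steps 4--7, we eventually have $N=6$, $x_m\le1/4$ for all $m$,
and $t\in[-0.13,0.1]$. From \eqref{eq:final} we get $\xi\to0$ and
$\zeta(\sigma)\to0$. As $\sigma$ is bounded away from zero, \eqref{eq:zeta} gives
$\sigma\to1$. By \eqref{eq:xi} we have $t\to0$ and $L-Q\to0$. Consequently,
$$|F|=a\to1,\qquad Q\to2\kappa,\qquad\liminf b\ge1.$$
Up to translations and a subsequence, the polygons $\Pi$ converge to a closed
polygon with at most six sides, perimeter $2\kappa$, and signed area at least
$1$. By \eqref{eq:polygon} and its equality case, the limit bounds a regular
hexagon $H$ of unit area.

Since $\ell_m-q_m\to0$, each arc lies in a vanishing neighborhood of its chord.
Outside a vanishing neighborhood of $\partial H$, the Jordan curves thus have the
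same winding number as $\partial H$. Hence, the enclosed regions converge to $H$
in $L^1$. They contain $F$, and $|F|\to|H|$, so that $|F\triangle H|\to0$. This
contradicts $\alpha(F)>\eps$.\qed

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, D.~Pallara.
{\it Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem{BCG}
A.~Braides, S.~Conti, A.~Garroni.
Density of polyhedral partitions.
{\it Calc. Var. Partial Differential Equations} 56 (2017), Paper No.~28.

\bibitem{CarocciaMaggi}
M.~Caroccia, F.~Maggi.
A sharp quantitative version of Hales' isoperimetric honeycomb theorem.
{\it J. Math. Pures Appl.} 106 (2016), 935--956.

\bibitem{CN-periodic}
A.~Cesaroni, M.~Novaga.
Periodic partitions with minimal perimeter. arXiv:2212.11545.

\bibitem{CN-equal}
A.~Cesaroni, M.~Novaga.
Minimal periodic foams with equal cells. arXiv:2302.07112.

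\bibitem{CN-octahedron}
A.~Cesaroni, M.~Novaga.
The truncated octahedron minimizes surface area among parallelohedra of equal
volume. arXiv:2609.02384.

\bibitem{EFKY}
D.~Ellis, E.~Friedgut, G.~Kindler, A.~Yehudayoff.
Geometric stability via information theory.
{\it Discrete Anal.} (2016), Paper No.~10.

\bibitem{FejesToth}
L.~Fejes T\'oth. {\it Regular Figures}. Pergamon Press, 1964.

\bibitem{FGS}
M.~Friedrich, W.~G\'orny, U.~Stefanelli.
The $\ell_1$ double-bubble problem in three dimensions. arXiv:2403.19295.

\bibitem{Hales}
T.~C.~Hales. The honeycomb conjecture.
{\it Discrete Comput. Geom.} 25 (2001), 1--22.

\bibitem{HalesSong}
T.~Hales, L.~Song. The truncated octahedral conjecture. arXiv:2609.00997.

\bibitem{Han}
T.~S.~Han. Nonnegative entropy measures of multivariate symmetric correlations.
{\it Information and Control} 36 (1978), 133--156.

\bibitem{Maggi}
F.~Maggi. {\it Sets of Finite Perimeter and Geometric Variational Problems}.
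Cambridge University Press, 2012.

\bibitem{Morgan}
F.~Morgan. Existence of least-perimeter partitions. arXiv:0711.4228.

\bibitem{MFG}
F.~Morgan, C.~French, S.~Greenleaf. Wulff clusters in $\R^2$.
{\it J. Geom. Anal.} 8 (1998), 97--115.

\bibitem{NNP}
F.~Nobili, M.~Novaga, E.~Paolini.
Anisotropic isoperimetric double tilings of the plane. arXiv:2607.10636.

\bibitem{NovagaSong}
M.~Novaga, L.~Song. Asymptotic isoperimetry for parallelohedra.
arXiv:2611.34898.

\bibitem{Osserman}
R.~Osserman. The isoperimetric inequality.
{\it Bull. Amer. Math. Soc.} 84 (1978), 1182--1238.

\bibitem{Rosenmann}
A.~Rosenmann.
Tropical measures, anisotropic isoperimetric inequality and honeycomb.
arXiv:2603.03215.

\bibitem{Kelvin}
W.~Thomson (Lord Kelvin).
On the division of space with minimum partitional area.
{\it Philos. Mag.} 24 (1887), 503--514.

\bibitem{WeairePhelan}
D.~Weaire, R.~Phelan.
A counter-example to Kelvin's conjecture on minimal surfaces.
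{\it Philos. Mag. Lett.} 69 (1994), 107--110.

\end{thebibliography}

\end{document}
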